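\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}

\title{Sharp Random Analogues of Gilbreath's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilbreath's conjecture says that every row of iterated absolute differences of the primes begins with $1$. Chase proved an analogue for random sequences with very small gaps. Chase, Hunter, and Tao extended it to independent normalized gaps of size at most $\delta n$ that do not concentrate on $2$-separated sets. We remove the independence assumption and weaken the non-concentration assumption, covering in particular the Cram\'er--Granville model. We show that the growth threshold is indeed linear, where previously only exponentially growing counterexamples were known. For non-constant i.i.d.\ normalized gaps we settle the problem: the analogue holds exactly when their law has finite mean and is not supported on a proper residue class.
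\end{abstract}

\maketitle

\section{Introduction}

One iteration of \emph{consecutive differencing} replaces a sequence $(a_n)_{n\ge1}$ by $(|a_n-a_{n+1}|)_{n \ge 1}$. The conjecture of Proth and Gilbreath is that, if one begins with the primes, each iteration produces a sequence with first term $1$.
\[
\begin{array}{ccccccccc}
2&&3&&5&&7&&11\\
&1&&2&&2&&4&\\
&&1&&0&&2&&\\
&&&1&&2&&&\\
&&&&1&&&&
\end{array}
\]
Odlyzko \cite{odlyzko} checked the first $\pi(10^{13})$ iterations, and suggested that small, random-looking gaps are all that the phenomenon requires. To study this, take non-negative integers $u_1,u_2,\dots$ and put
\[
a_1=2,\qquad a_2=3,\qquad a_{n+2}=a_{n+1}+2u_n \quad (n\ge 1).
\]
We say that $(u_n)$ has the \emph{Gilbreath property} if, for all large $M$, the $M^{\text{th}}$ iteration of $(a_n)$ begins with $1$.

Chase \cite{chase} proved that the Gilbreath property holds almost surely if the $u_n$ are independent and uniform on $\{0,\dots,f(n)-1\}$, where $f\ge2$ is increasing and at most a small multiple of $\log\log n/\log\log\log n$. The strongest result we know of is due to Chase, Hunter, and Tao \cite[Theorem 1.3]{cht}. Call $A\subseteq\Z$ \emph{$2$-separated} if it contains no two consecutive integers. They show that for each $\ep>0$ there is $\delta>0$ such that the iterations of $(u_n)$ almost surely eventually begin with $0$ or $1$, under three hypotheses: the $u_n$ are independent; eventually $\Pr(u_n\in A)\le1-\ep$ for all $2$-separated $A$; and almost surely $u_n\le\delta n$ eventually. They suspect that linear growth is the threshold, and prove that $\delta n$ cannot be replaced by $2^{n+1}$.

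Here we remove the first hypothesis, weaken the second, and show that the third is best possible up to the value of $\delta$.

Write $F(w_1,\dots,w_n)$ for the number left after $n-1$ iterations on $w_1,\dots,w_n$. Let $(u_n)$ be random and adapted to a filtration $(\mc F_n)_{n\ge0}$, for instance the one it generates. Given integers $0\le k_n<n$, define
\begin{equation}\label{sigma}
\sigma_n:=1-\sup_{A\ 2\text{-separated}}\Pr\big(F(u_{n-k_n},\dots,u_n)\in A\ \big|\ \mc F_{n-1}\big).
\end{equation}
For example, $\sigma_n\ge p$ whenever this conditional law gives mass at least $p$ to each of two consecutive integers.

\begin{theorem}\label{general}
For every $\ep>0$ there is $\delta>0$ with the following property. Let $u_1,u_2,\dots$ be random non-negative integers, not necessarily independent, and define $\sigma_n$ by \eqref{sigma} for some $k_n=o(n)$. Suppose that, almost surely,
\begin{enumerate}
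\item[(i)] $u_n\le\delta n$ for all large $n$, and
\item[(ii)] $\displaystyle\liminf_{n\to\infty}\frac1{\eta n}\sum_{(1-\eta)n<j\le n}\sigma_j\ge\ep$ for each $\eta\in(0,1]$.
\end{enumerate}
Then $(u_n)$ almost surely has the Gilbreath property.
\end{theorem}

The theorem of \cite{cht} is the case of independent $u_n$ with $k_n=0$ and $\sigma_n\ge\ep$ for large $n$. For stationary ergodic sequences whose parity is not determined by the past, (ii) is also necessary, for some $\ep$ and $k_n$ (Proposition \ref{stationary}). The finite estimate behind Theorem \ref{general} also handles the Cram\'er--Granville model of the primes (Corollary \ref{granville}), whose correlated gaps were left aside in \cite{cht}.

Allowing $k_n>0$ lets us treat laws that live entirely on a $2$-separated set, such as $\{0,2,5\}$. This leads to a complete answer for i.i.d.\ gaps.

\begin{theorem}\label{iid}
Let $u_1,u_2,\dots$ be i.i.d.\ non-negative integers, not almost surely constant. If $\E u_1<\infty$ and the support of $u_1$ is not contained in a residue class modulo any $d\ge2$, then the Gilbreath property holds with probability $1$. Otherwise it holds with probability $0$.
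\end{theorem}

In Chase's original model, we locate the largest admissible bound on $f$ to within a factor of $7/2$.

\begin{theorem}\label{uniform}
Let $f:\N\to\{2,3,\dots\}$ be non-decreasing, and let the $u_n$ be independent and uniform on $\{0,\dots,f(n)-1\}$.
\begin{enumerate}
\item[(a)] If $\limsup f(n)/n\le\frac17$, the Gilbreath property holds with probability $1$.
\item[(b)] For each $c>\frac12$ there is such an $f$, taking even values and with $f(n)\le cn$ for large $n$, for which almost surely $F(u_1,\dots,u_n)\ge2$ infinitely often and the Gilbreath property fails.
\end{enumerate}
\end{theorem}

The sequences in (b) satisfy the non-concentration hypothesis of \cite{cht} with $\ep=\frac12$. So neither their theorem nor Theorem \ref{general} can hold with $\delta>\frac12$.

One might hope to replace (ii) by the residue class condition of Theorem \ref{iid}, imposed conditionally on the past. This is not possible. Let $(u_n)$ be a random walk with steps $\pm1,\pm4$ and a small positive drift, forced to step by $+1$ when below $4$. The four steps lie in no proper residue class. Yet the first iteration of $(u_n)$ consists of $1$s and $4$s, and all later ones consist of $0$s and $3$s.

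Section \ref{straight} builds directly on earlier work. The parity and divisibility observations there come from \cite[Lemmas 3.3 and 3.5]{chase}. The use of $2$-separated sets is from \cite{cht}, and our ``schedules'' are a version of the towers of triangles introduced there. Theorem \ref{uniform}(a) is their union bound with economical counting. The main new ingredients are a dichotomy that lets us expose the sequence from left to right only (Proposition \ref{dependent}), a bootstrapping argument that produces consecutive values from any aperiodic alphabet (Lemma \ref{word}), and a reflection argument in which the Gilbreath property refutes itself when the mean is infinite.

\section{A General Straightening Argument}\label{straight}

This section is deterministic. We show that a sequence that does not end in $0$ or $1$ must satisfy one of a short list of systems of congruences.

A \emph{word} is a finite sequence of non-negative integers, and juxtaposition denotes concatenation. The value $F(w)$ is at most the largest letter of $w$ and is unchanged if $w$ is reversed. For an interval of integers $I=[l,r]$, write $x(I)=x(l,r):=F(u_l,\dots,u_r)$. Thus
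\begin{equation}\label{rec}
x(l,r)=|x(l,r-1)-x(l+1,r)|\qquad(l<r).
\end{equation}

\begin{lemma}\label{fold}
For any words $v,w$, possibly empty, there is $\phi:\Z\to\Z$ with $|\phi(y+1)-\phi(y)|=1$ for all $y$, such that $F(vw\alpha)=\phi(F(w\alpha))$ for every letter $\alpha$. In particular, $\phi$ is $1$-Lipschitz, $\phi(y)-y$ has constant parity, and the preimage under $\phi$ of a $2$-separated set is $2$-separated.
\end{lemma}

\begin{proof}
For a letter $c$ we have $F(cvw\alpha)=|F(vw\alpha)-F(cvw)|$. By induction on the length of $v$, we may therefore take $\phi$ to be a composition of maps $y\mapsto|y-b|$ with $b\in\Z$ independent of $\alpha$. Each such map sends consecutive integers to consecutive integers.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence of intervals $I_1\subset\dots\subset I_n=[1,n]$ with $|I_t|=t$. It \emph{starts} at $m$ if $I_1=\{m\}$. Each later $I_t$ arises from $I_{t-1}$ by a \emph{left step} or a \emph{right step}, according to the side on which the new index is added.
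\end{definition}

A chain starting at $m$ has $n-m$ right steps, and is determined by the times at which they occur.

\begin{lemma}\label{parity}
For any chain, $(u_j \bmod 2)_{j\le n}\mapsto(x(I_t)\bmod2)_{t\le n}$ is a well-defined bijection of $\{0,1\}^n$.
\end{lemma}

\begin{proof}
The map is well defined since $|a-b|\equiv a+b\pmod 2$. By Lemma \ref{fold} with $w$ empty, and its mirror image, changing the parity of the letter at an endpoint of $I_t$ changes the parity of $x(I_t)$. So the parities of the letters can be recovered in the order in which the chain adds them.
\end{proof}

\begin{definition}
Fix integers $n\ge1$ and $C\ge2$. A \emph{schedule} is a tuple $(i_d,j_d)_{2\le d\le C}$ of non-negative integers with total sum $n-1$. It defines a chain $(I_t)$ as follows. Start at $1+\sum_d i_d$. Then, for $d=C,C-1,\dots,2$ in turn, make $i_d$ left steps followed by $j_d$ right steps; these steps have \emph{modulus} $d$. The word $u_1\dots u_n$ \emph{obeys} the schedule if, for each $t\ge2$, the modulus of the step producing $I_t$ divides $x(I_t)$.
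\end{definition}

The number of schedules is $\binom{n+2C-4}{2C-3}\le\binom{n+2C}{2C}$.

\begin{proposition}\label{schedule}
Suppose $u_1,\dots,u_n\le C$ and $x(1,n)\ge2$. Then there is $m\in[1,n]$ such that both of the following hold.
\begin{enumerate}
\item[(a)] Some chain $(J_t)$ starting at $m$ has $C\ge x(J_1)\ge\dots\ge x(J_n)\ge 2$.
\item[(b)] The word $u_1\dots u_n$ obeys a schedule starting at $m$, all of whose steps have modulus at least $x(1,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{rec}, one of $x(l,r-1)$ and $x(l+1,r)$ is at least $x(l,r)$. Working backwards from $J_n=[1,n]$ gives (a).

Let $i_d$, respectively $j_d$, count the $t\ge2$ for which $x(J_t)=d$ and $J_t$ arises by a left, respectively right, step. This is a schedule, and its chain $(I_t)$ also starts at $m$. Fix $d$ such that $\{t\ge2:x(J_t)=d\}$ is non-empty. Then $d\ge x(1,n)$, and by (a) this set is an interval $[t_0,t_1]$. The steps of modulus $d$ are those producing $I_{t_0},\dots,I_{t_1}$. Also $I_{t_1}=J_{t_1}$, since by time $t_1$ the two chains have made equally many steps in each direction.

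It therefore suffices to show, for $t_0\le t\le t_1$, that $d$ divides $x(I)$ for every interval $I\subseteq J_{t_1}$ of size $t$. This is clear for $t=t_1$. Suppose it holds for $t+1$, where $t_0\le t<t_1$. By \eqref{rec}, the values $x(I)$ with $I\subseteq J_{t_1}$ and $|I|=t$ are all congruent modulo $d$. One of them is $x(J_t)=d$, so all are divisible by $d$.
\end{proof}

\section{Upper Bounds for Not Ending with $0$ or $1$}

When the letters are independent, we can expose them in the order a schedule dictates.

\begin{proposition}\label{independent}
Let $u_1,\dots,u_n$ be independent with values in $\{0,\dots,C\}$, where $C\ge2$. Let $\rho_j$ be the supremum of $\Pr(u_j\in A)$ over $2$-separated $A$. Then
\[
\Pr(x(1,n)\ge2)\le2\cdot16^C\prod_{j=1}^n\frac{4\rho_j}{3}.
\]
\end{proposition}

\begin{proof}
Fix a schedule, starting at $m$. Suppose the step producing $I_t$ adds the index $j$ and has modulus $d$. The letters indexed by $I_{t-1}$ determine all earlier divisibility conditions. Given these letters, Lemma \ref{fold} or its mirror image shows that $d\mid x(I_t)$ confines $u_j$ to a $2$-separated set. So the schedule is obeyed with probability at most $\prod_{j\ne m}\rho_j$. This is at most $2\prod_j\rho_j$, since considering the two parity classes gives $\rho_m\ge\frac12$. Now apply Proposition \ref{schedule}(b), sum over schedules, and use $\binom{n+2C}{2C}(\frac34)^n(\frac14)^{2C}\le1$.
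\end{proof}

For the rest of the section, $(u_n)$ is any adapted sequence and $\sigma_n$ is as in \eqref{sigma}. We now know nothing about the law of a letter given those to its right, so the argument above gains nothing from left steps. The following lemma records what we do know.

\begin{lemma}\label{martingale}
Let $J\subset\N$ be finite. For each $j\in J$, let $E_j$ be an event of one of the forms
\[
\{d\mid x(l,j)\}\ \text{ with } d\ge2,\ 1\le l\le j-k_j,\qquad\text{or}\qquad\{u_j\equiv e \bmod 2\},
\]
where $d,l,e$ are deterministic and may depend on $j$. Then $\Pr(E_j\mid\mc F_{j-1})\le1-\sigma_j$. Moreover, for any real $S$,
\[
\Pr\Big(\bigcap_{j\in J}E_j\ \text{ and }\ \sum_{j\in J}\sigma_j\ge S\Big)\le e^{-S}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fold}, either event says that $x(j-k_j,j)$ lies in a $2$-separated set determined by $u_1,\dots,u_{j-1}$. In the first case the set is a preimage of $d\Z$, and in the second it is a parity class. This gives the first claim. Since $\sigma_j$ is $\mc F_{j-1}$-measurable, $\E[1_{E_j}e^{\sigma_j}\mid\mc F_{j-1}]\le(1-\sigma_j)e^{\sigma_j}\le1$. Hence $\E\prod_{j\in J}1_{E_j}e^{\sigma_j}\le1$, and Markov's inequality finishes the proof.
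\end{proof}

The idea of the next proof is that, if there are many right steps, they alone pay for the choice of schedule. If there are few, we can afford to specify the unstraightened chain $(J_t)$, and this nearly determines the parity of every letter. Write $\binom n{\le y}=\sum_{0\le i\le y}\binom ni$.

\begin{proposition}\label{dependent}
Let $C\ge2$, $1\le R\le n$, and $k\ge\max_{j\le n}k_j$ be integers, and let $S,S'$ be real. The probability that
\[
x(1,n)\ge2,\qquad\max_{j\le n}u_j\le C,\qquad\sum_{j\le n}\sigma_j\ge S,\qquad\sum_{n-R<j\le n}\sigma_j\ge S'
\]
all hold is at most
\[
\binom{n+2C}{2C}e^{-S'}+\binom n{\le R+k}\binom n{\le C}e^{-S}.
\]
\end{proposition}

\begin{proof}
On the event in question, take $m$ from Proposition \ref{schedule}.

If $m\le n-R-k$, the word obeys a schedule starting at or before $n-R-k$. Fix any such schedule. Each $j\in(n-R,n]$ is added by a right step, which produces an interval $[l,j]$ with $l\le n-R-k\le j-k_j$. Both $l$ and the modulus are determined by the schedule and $j$. By Lemma \ref{martingale}, the probability that this schedule is obeyed and $\sum_{n-R<j\le n}\sigma_j\ge S'$ is at most $e^{-S'}$. Summing over schedules gives the first term.

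If $m>n-R-k$, the chain $(J_t)$ has fewer than $R+k$ right steps, so it is one of at most $\binom n{\le R+k}$ chains. The sequence $x(J_t)$ changes value at most $C-2$ times, so there are at most $\binom n{\le C}$ possibilities for $(x(J_t)\bmod 2)_{t\le n}$. By Lemma \ref{parity}, the vector $(u_j\bmod2)_{j\le n}$ then lies in a deterministic set of size at most $\binom n{\le R+k}\binom n{\le C}$. By Lemma \ref{martingale}, the probability that it equals a given vector and $\sum_{j\le n}\sigma_j\ge S$ is at most $e^{-S}$. This gives the second term.
\end{proof}

\section{Finishing the Proof of Theorem \ref{general}}

We will use L\'evy's conditional Borel--Cantelli lemma \cite[Theorem 12.15]{williams}: if $E_n\in\mc F_n$ and $\sum_n\Pr(E_n\mid\mc F_{n-1})=\infty$ almost surely, then almost surely infinitely many $E_n$ occur. First we relate $x(1,n)$ to the sequence $(a_n)$.

\begin{lemma}\label{first}
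The Gilbreath property implies that $x(1,n)\le1$ for all large $n$. Conversely, if almost surely $x(1,n)\le1$ for all large $n$ and $\sum_n\sigma_n=\infty$, then the Gilbreath property holds almost surely.
\end{lemma}

\begin{proof}
Let $z_n$ be the first term of the $n^{\text{th}}$ iteration of $(a_n)$. The second term is $2x(1,n)$, so $z_1=1$ and $z_{n+1}=|z_n-2x(1,n)|$. The first claim follows, as does the fact that every $z_n$ is odd.

For the converse, Lemma \ref{martingale} gives $\Pr(x(1,n)\text{ odd}\mid\mc F_{n-1})\ge\sigma_n$, so almost surely $x(1,n)=1$ infinitely often. For large $n$, the value $x(1,n)=0$ leaves $z_n$ unchanged, while $x(1,n)=1$ lowers it by $2$ if $z_n\ge3$ and fixes it if $z_n=1$. So $z_n$ reaches $1$ and stays there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose $\eta\in(0,\frac12]$ and then $\delta\in(0,\frac12]$ so small that
\[
\Big(\frac e{2\eta}\Big)^{2\eta}\le e^{\ep/8},\qquad\Big(\frac e\delta\Big)^{2\delta}\le e^{\ep\eta/4}.
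\]
For large $n$, apply Proposition \ref{dependent} with
\[
C=\lfloor\delta n\rfloor,\quad R=\lceil\eta n\rceil,\quad k=\max_{j\le n}k_j,\quad S=\tfrac12\ep n,\quad S'=\tfrac12\ep\eta n.
\]
Since $k=o(n)$, we have $R+k\le2\eta n$. The standard bound $\binom N{\le\theta N}\le(e/\theta)^{\theta N}$, valid for $0<\theta\le1$, gives
\[
\binom{n+2C}{2C}\le\binom{2n}{\le2\delta n}\le e^{\ep\eta n/4},\qquad\binom n{\le R+k}\binom n{\le C}\le e^{\ep n/4}.
\]
So the event in Proposition \ref{dependent} has probability at most $e^{-\ep\eta n/4}+e^{-\ep n/4}$, and almost surely occurs for only finitely many $n$. By (i) and (ii), almost surely its last three conditions hold for all large $n$. Hence $x(1,n)\le1$ for all large $n$. As (ii) implies $\sum\sigma_n=\infty$, Lemma \ref{first} completes the proof.
\end{proof}

Proposition \ref{dependent} remains useful when the $\sigma_j$ are small on average. We illustrate this with Granville's refinement \cite{granville} of Cram\'er's model, in the following form.

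\begin{corollary}\label{granville}
Let $T$ be non-decreasing with $2\le T(m)=o(\log m)$, and let $W_m$ be the product of the primes up to $T(m)$. Select each $m\ge5$ coprime to $W_m$, independently, with probability $q_m=\min\big(\frac12,\frac{W_m}{\varphi(W_m)\log m}\big)$. Let $(a_n)$ list $2$, $3$, and the selected numbers in increasing order. Then, almost surely, all but finitely many iterations of $(a_n)$ begin with $1$.
\end{corollary}

\begin{proof}
Call $m\ge5$ a \emph{candidate} if it is coprime to $W_m$, and call a candidate \emph{special} if the next two candidates differ by $2$. Let $n$ be large, $h=\lceil n^{1/5}\rceil$, and $W=W_{n^2}$. By Chebyshev's estimate, $W=n^{o(1)}$.

If $W\mid y$ and $W+6\le y<n^2$, then $y-W-1$, $y-1$, and $y+1$ are candidates. So the candidate preceding $y-1$ is special and lies in $[y-W-1,y)$. Thus any $h$ consecutive integers in $[1,n^2]$ include at least $n^{1/10}$ special candidates. The probability that none of these is selected is at most $\exp(-n^{1/10}/(2\log n))$. By Borel--Cantelli, almost surely, for all large $n$, any $h$ consecutive integers in $[1,n^2]$ include a selected special candidate. For such $n$, we have $u_j\le h$ for all $j\le n$, and any $h$ consecutive indices $j\le n$ include one with $a_{j+1}$ special.

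Take $k_j=0$ and the natural filtration. If $a_{j+1}$ is special and is followed by the candidates $m,m+2$, then $u_j$ takes two consecutive values with conditional probabilities $q_m$ and $(1-q_m)q_{m+2}$. For $j\le n$ as above, $m+2\le n^2$, and so $\sigma_j\ge1/(4\log n)$. Therefore the last three conditions of Proposition \ref{dependent} almost surely hold for all large $n$, with $C=h$, $R=\lceil n^{1/2}\rceil$, $S=n^{3/4}$, and $S'=n^{1/4}$. The bound given there is
\[
\exp\big(O(n^{1/5}\log n)-n^{1/4}\big)+\exp\big(O(n^{1/2}\log n)-n^{3/4}\big),
\]
which is summable. We conclude by Borel--Cantelli and Lemma \ref{first}.
\end{proof}

\section{Proof of Theorem \ref{iid}}

We begin with a criterion for stationary sequences $(u_j)_{j\in\Z}$. Here $\mc F_j$ is generated by $(u_i)_{i\le j}$, and $\sigma^{(k)}$ denotes the quantity \eqref{sigma} formed from the law of $x(-k,0)$ given $\mc F_{-1}$.

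\begin{proposition}\label{stationary}
Let $(u_j)_{j\in\Z}$ be a stationary ergodic sequence of non-negative integers with $\E u_0<\infty$. Suppose the parity of $u_0$ is not almost surely determined by $\mc F_{-1}$. Then $(u_n)_{n\ge1}$ almost surely has the Gilbreath property if and only if $\E\sigma^{(k)}>0$ for some $k\ge0$.
\end{proposition}

\begin{proof}
Suppose $\ep:=\E\sigma^{(k)}>0$, and take $k_n=\min(k,n-1)$. The ergodic theorem gives $\frac1n\sum_{j\le n}\sigma_j\to\ep$ almost surely, which implies (ii). For any $\delta>0$ we have $\sum_n\Pr(u_0>\delta n)<\infty$, which implies (i). So Theorem \ref{general} applies.

Conversely, let $\pi=\min_{e\in\{0,1\}}\Pr(u_0\equiv e\bmod2\mid\mc F_{-1})$, so that $\E\pi>0$. By Lemma \ref{fold}, $x(-k,0)$ has each parity with conditional probability at least $\pi$. A $2$-separated set omits $0$ or $1$, so $\sigma^{(k)}\ge\pi-\Pr(x(-k,0)\ge2\mid\mc F_{-1})$. Thus
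\[
\E\sigma^{(k)}\ge\E\pi-\Pr(x(1,k+1)\ge2).
\]
If the Gilbreath property holds almost surely, the last term tends to $0$ by Lemma \ref{first}.
\end{proof}

To apply the criterion, we need two consecutive values that can follow the same past. For the alphabet $\{0,2,5\}$ we have $F(0,2,0)=0$ and $F(0,2,5)=1$. The next lemma says that only a congruence can prevent this.

\begin{lemma}\label{word}
Let $B$ be a set of non-negative integers whose differences have greatest common divisor $1$. Then there are a word $w$ over $B$, possibly empty, and $\alpha,\beta\in B$ with $|F(w\alpha)-F(w\beta)|=1$.
\end{lemma}

We postpone its proof to the end of the section. We will also need the inequality
\begin{equation}\label{spike}
x(1,r+1)\ge u_{r+1}-\sum_{l=1}^rx(l,r),
\end{equation}
obtained by summing $x(l,r+1)\ge x(l+1,r+1)-x(l,r)$ over $1\le l\le r$. Its mirror image is used for a continuous model in \cite[Section 2]{cht}, and the same mechanism underlies Eppstein's deterministic examples \cite{eppstein}.

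\begin{proof}[Proof of Theorem \ref{iid}]
Extend the sequence to an i.i.d.\ sequence indexed by $\Z$. Let $B$ be the support of $u_1$, and let $g\ge1$ be the greatest common divisor of its differences.

\emph{Case 1: $g=1$ and $\E u_1<\infty$.} Take $w,\alpha,\beta$ from Lemma \ref{word}, and let $k$ be the length of $w$. With positive probability $u_{-k}\dots u_{-1}=w$, and then
\[
\sigma^{(k)}\ge\min\big(\Pr(u_0=\alpha),\Pr(u_0=\beta)\big)>0.
\]
Since $B$ contains both parities, Proposition \ref{stationary} applies.

\emph{Case 2: $g\ge2$.} Write $u_j=\min B+gu_j'$. For $n\ge2$ we have $x(1,n)=gF(u_1',\dots,u_n')$. The $u_j'$ take both parities with positive probability. By Lemma \ref{fold} and L\'evy's lemma, $F(u_1',\dots,u_n')$ is almost surely odd infinitely often. So $x(1,n)\ge2$ infinitely often, and the Gilbreath property fails by Lemma \ref{first}.

\emph{Case 3: $\E u_1=\infty$.} Suppose the Gilbreath property has positive probability. When it holds, the sequence $x(1,n)$ is bounded. So for some integer $K\ge1$,
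\[
p:=\Pr\big(x(1,n)\le K\text{ for all }n\ge1\big)>0.
\]
Let $G_r\in\mc F_r$ be the event that $x(l,r)\le K$ for all $l\le r$. Both $F$ and the law of the sequence are invariant under reversal, so $\Pr(G_r)=p$. By the ergodic theorem, $\frac1N\sum_{r=1}^N1_{G_r}\to p$ almost surely.

The numbers $\tau_r=\Pr(u_1\ge Kr+2)$ are non-increasing and have infinite sum. Partial summation therefore gives $\sum_{r\ge1}1_{G_r}\tau_r=\infty$ almost surely. By L\'evy's lemma, almost surely there are infinitely many $r$ for which $G_r$ holds and $u_{r+1}\ge Kr+2$. For each such $r$, \eqref{spike} gives $x(1,r+1)\ge2$. So the Gilbreath property has probability $0$, a contradiction.
\end{proof}

It remains to prove Lemma \ref{word}. The plan is to take the least odd distance $\Delta$ that two fixed letters can produce. By minimality, this distance survives at every depth, which is enough to destroy all values larger than $\Delta$. That forces a long diagonal of $0$s and $\Delta$s, from which divisibility by $\Delta$ spreads back to the alphabet.

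\begin{proof}[Proof of Lemma \ref{word}]
Passing to a subset, we may assume $B$ is finite. Let $C=\max(B\cup\{2\})$, and fix $\alpha,\beta\in B$ of opposite parity. By Lemma \ref{fold}, $|F(w\alpha)-F(w\beta)|$ is odd for every word $w$, and does not increase when $w$ is extended to the left. Choose $w$ over $B$ to minimize it, and call the minimum $\Delta$. Then
\begin{equation}\label{stable}
|F(v'w\alpha)-F(v'w\beta)|=\Delta\ge1\qquad\text{for every word $v'$ over $B$.}
\end{equation}
Fix $c,c'\in B$. It suffices to show that $\Delta\mid c-c'$.

Let $\overline w$ be the reversal of $w$, and let $q$ be large. For $\xi\in\{\alpha,\beta\}^q$, form the word with $q$ blocks
\[
v_\xi=(w\,\xi_1\,\overline w)(w\,\xi_2\,\overline w)\cdots(w\,\xi_q\,\overline w).
\]
Let $N=O(q)$ be the length of $c'v_\xi w\alpha$, and write $c^i$ for $i$ copies of $c$. We claim that some $\xi$ satisfies
\begin{equation}\label{small}
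F(c^ic'v_\xi w\gamma)\le\Delta\qquad\text{for all }1\le i\le N\text{ and }\gamma\in\{\alpha,\beta\}.
\end{equation}

Fix $i$ and $\gamma$. If the inequality fails, then by Proposition \ref{schedule}(b) the word $c^ic'v_\xi w\gamma$ obeys a schedule all of whose steps have modulus greater than $\Delta$. We show that any one such schedule is obeyed for at most two $\xi$. Its start lies in at most one of the $q$ blocks. Among any three $\xi$, two agree in that block, if it exists. Suppose that two distinct such vectors both obey the schedule, and consider the first step that adds a position at which their words differ. This position is the center of a block not containing the start. If the step is a right step, the two words on the resulting interval are $v'w\alpha$ and $v'w\beta$ for a common $v'$. If it is a left step, their reversals have this form. By \eqref{stable}, the two values differ by exactly $\Delta$. They cannot both be divisible by a modulus greater than $\Delta$, a contradiction.

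Hence \eqref{small} fails for at most $2N\cdot2\binom{2N+2C}{2C}$ vectors $\xi$. This is polynomial in $q$, so it is less than $2^q$ for large $q$, proving the claim.

Take $\xi$ satisfying \eqref{small}, and let $y_s$ consist of the first $s$ letters of $c'v_\xi w\alpha$. Two numbers in $[0,\Delta]$ that differ by $\Delta$ must be $0$ and $\Delta$. So \eqref{stable} and \eqref{small} give $\Delta\mid F(c^iy_N)$ for $1\le i\le N$. Using
\[
F(c^iy_s)=|F(c^iy_{s-1})-F(c^{i-1}y_s)|
\]
and downward induction on $s$, we obtain $\Delta\mid F(c^iy_s)$ for $N-s+1\le i\le N$. At $s=1$, this says that $\Delta$ divides $F(c^Nc')=|c-c'|$.
\end{proof}

\section{Proof of Theorem \ref{uniform}}

In this model, $\rho_j=\lceil f(j)/2\rceil/f(j)\le\frac23$. With $k_j=0$ and the natural filtration, $\sigma_j=1-\rho_j\ge\frac13$.

\begin{proof}[Proof of (a)]
Apply Proposition \ref{independent} with $C=f(n)$. If $f$ is bounded, then $\Pr(x(1,n)\ge2)=O((8/9)^n)$. Otherwise $\rho_j\to\frac12$, and
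\[
\Pr(x(1,n)\ge2)\le\big(\tfrac23\cdot16^{1/7}+o(1)\big)^n.
\]
Since $16\cdot(\frac23)^7=\frac{2048}{2187}<1$, the probabilities are summable in both cases. Borel--Cantelli and Lemma \ref{first} finish the proof.
\end{proof}

For (b), we hold $f$ constant until the sum in \eqref{spike} is about $r/2$, and then let it jump.

\begin{proof}[Proof of (b)]
Fix $c'\in(\frac12,c)$, and write $D_r=\sum_{l=1}^rx(l,r)$. We construct $1=N_0<N_1<\cdots$ and even numbers $2=C_0<C_1<\cdots$, and put $f=C_i$ on $[N_i,N_{i+1})$.

Suppose $N_i$ and $C_i$ have been chosen, and provisionally let $f(n)=C_i$ for all $n\ge N_i$. We have
\[
D_r\le\#\{l\le r:x(l,r)\text{ odd}\}+C_i\,\#\{l\le r:x(l,r)\ge2\}.
\]
Since $f$ takes even values, the parities of the $u_j$ are independent fair bits, and every $\rho_j$ is $\frac12$. By Lemma \ref{parity}, applied to the chain with only left steps, the first count is binomial with parameters $r$ and $\frac12$. By Proposition \ref{independent}, the second count has mean at most $\sum_{n\ge1}2\cdot16^{C_i}(\frac23)^n=4\cdot16^{C_i}$, whatever $r$ is. Hence $\Pr(D_r>c'r)\to0$ as $r\to\infty$. Choose $r\ge N_i$ so large that this probability is at most $2^{-i}$ and $2\lfloor c(r+1)/2\rfloor>C_i$. Set $N_{i+1}=r+1$ and $C_{i+1}=2\lfloor cN_{i+1}/2\rfloor$. Changing $f$ from $N_{i+1}$ onwards does not affect $D_r$.

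The resulting $f$ satisfies $f(n)\le cn$ for $n\ge N_1$. By Borel--Cantelli, almost surely $D_{N_i-1}\le c'N_i$ for all large $i$. The events $\{u_{N_i}\ge c'N_i+2\}$ are independent and have probabilities tending to $1-c'/c>0$, so almost surely infinitely many occur. By \eqref{spike}, $x(1,N_i)\ge2$ for infinitely many $i$, and the Gilbreath property fails by Lemma \ref{first}.
\end{proof}

\section{Additional Mathematical Remarks}

Theorem \ref{general} applies to slight perturbations of the primes themselves. Fix $\theta\in(0,1)$, and add $2$ to each prime $p_n\ge5$ independently with probability $\theta$. Given the past, each $u_n$ takes two consecutive non-negative values with probabilities $1-\theta$ and $\theta$, so (ii) holds. Condition (i) follows from the bound $p_{n+1}-p_n=O(p_n^{0.525})$ of \cite{bhp}. So the perturbed sequence almost surely has first term $1$ from some iteration on. This says nothing about $\theta=0$, which is the case of the primes.

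Proposition \ref{independent} also gives an explicit strengthening of \cite[Theorem 2]{chase}. Take $M$ independent uniform elements of $\{0,\dots,C-1\}$, for any $C\ge2$. Then $4\rho_j/3\le\min(\frac89,\frac23(1+\frac1C))$. So, for any integer $m\ge0$, only $0$s and $1$s remain after $7C+m$ iterations, except with probability at most $2e^7M(8/9)^m$.

We have not determined the best constant in Theorem \ref{uniform}, and would guess that it is $\frac12$. Also, the function in part (b) has large jumps. Our arguments do not decide what happens for a regular superlinear function such as $f(n)=n^2+1$. Nor do they settle the prediction in \cite{chase} that $M/2$ iterations typically do not suffice when $C/M\to\infty$.

\end{document}
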